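\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rb}{\overline{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{main}{Theorem}
\newtheorem*{hmthm}{Hoang--Matsuoka's Theorem}
\newtheorem*{hmconj}{Hoang--Matsuoka's Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[lem]{Example}

\begin{document}

\title{Hoang--Matsuoka's conjecture for one-dimensional Cohen--Macaulay rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a one-dimensional Cohen--Macaulay local ring of embedding dimension $v$ with a canonical fractional ideal $K$. Let $\sigma$ be the supremum of the $j$ for which the trace of $K^j$ contains $\m$. We prove that if $\sigma=v-2\geq 2$, then $R$ has type $2$ or $3$, and has type $3$ exactly when $K^{v-2}\cong\m$. Hoang and Matsuoka conjectured this for numerical semigroup rings. We also describe the canonical module in the whole range $v\leq 2\sigma<\infty$, where $K^\sigma\cong\m$ forces the type to be $v-\sigma+1$. Finally, for $v\geq 6$, we show that the type is at most $4$ if $\sigma=v-3$ and can be arbitrarily large if $\sigma=v-4$.
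\end{abstract}

\maketitle

\section{Introduction}

In 1997, Barucci and Fr\"oberg \cite{BF} introduced almost Gorenstein rings, a notion later extended by Goto, Matsuoka and Phuong \cite{GMP}. To recall it, let $(R,\m,k)$ be a one-dimensional Cohen--Macaulay local ring with integral closure $\rb$. We assume throughout that its canonical module is isomorphic to a fractional ideal $K$ with
$$R\subset K\subset\rb .$$
This holds for numerical semigroup rings, and for the local rings of reduced curves over an algebraically closed field. We write $v$, $e$ and $r$ for the embedding dimension, the multiplicity and the type of $R$.

The ring is \emph{almost Gorenstein} if $\m K\subset R$. Following Herzog, Hibi and Stamate \cite{HHS}, it is \emph{nearly Gorenstein} if $\m\subset\tr(K)$, where $\tr(M):=(R:M)M$. The first property implies the second, but not conversely. Hoang and Matsuoka \cite{HM} interpolate between them by means of
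$$\sigma:=\sup\{\,j\geq 0\mid \m\subset\tr(K^j)\,\},$$
which does not depend on the choice of $K$. Thus $R$ is nearly Gorenstein if and only if $\sigma\geq 1$. At the other extreme they prove the following \cite[Prop.~1.2, Thm.~1.3]{HM}.

\begin{hmthm}
The ring $R$ is almost Gorenstein if and only if $\sigma\geq v$, in which case $\sigma=\infty$. If $\sigma=v-1$, then $K^{v-1}\cong\m$, $r=2$ and $e\equiv 3 \pmod{v-1}$.
\end{hmthm}

For the next value of $\sigma$ they propose an answer for semigroup rings \cite[Conj.~4.7]{HM}.

\begin{hmconj}
Let $R\subset k[[t]]$ be a numerical semigroup ring, with $K$ generated by monomials. If $v\geq 4$ and $\sigma=v-2$, then $r\in\{2,3\}$. Moreover, $r=3$ if and only if $K^{v-2}\cong\m$, in which case $\m=t^eK^{v-2}$.
\end{hmconj}

As they note, for $v=4$ the bound $r\leq 3$ follows from a theorem of Moscariello and Strazzanti \cite[Thm.~2.4]{MS} on four-generated semigroups. Our main result proves the whole conjecture, and does not require $R$ to be a semigroup ring, to be reduced, or to contain a field.

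\begin{main}\label{one}
If $v\geq 4$ and $\sigma=v-2$, then $r\in\{2,3\}$, and $r=3$ if and only if $K^{v-2}\cong\m$. In particular, Hoang--Matsuoka's Conjecture holds.
\end{main}

The argument in \cite{HM} counts generators of $\m$ modulo $\m^2R[K]$. When $\sigma=v-1$ no generator is lost in this quotient, but when $\sigma=v-2$ one may be, as for the semigroup $\langle 8,9,10,21\rangle$. We apply instead Green's hyperplane restriction theorem, in the way Caviglia \cite{C} used it to prove the Eakin--Sathaye theorem. This lets us compute the powers of $K$ by multiplying by an ideal with two generators. The method works as soon as $\sigma\geq v/2$ and gives our second result, where $\ell$ denotes length and $\mu$ the minimal number of generators.

\begin{main}\label{two}
Assume $v\leq 2\sigma<\infty$, and set $n:=\ell(K/R)-r+2$. Then $n\geq 2$ and the following hold.
\begin{itemize}
\item[\rm (i)] If $k$ is infinite, there is an exact sequence
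$$0\longrightarrow R\longrightarrow K\longrightarrow D\oplus k^{r-2}\longrightarrow 0$$
where $D$ is a quotient ring of $R$ of length $n$ with principal maximal ideal.
\item[\rm (ii)] $\mu(K^j)=r+j-1$ for $1\leq j\leq \sigma+2$.
\item[\rm (iii)] $e\geq (n-1)\sigma+r+1$, with equality if and only if $K^\sigma\cong\m$. In that case
$$r=v-\sigma+1\qquad\text{and}\qquad e\equiv v+2 \pmod{\sigma}.$$
\end{itemize}
\end{main}

The hypothesis cannot be relaxed to $v\leq 2\sigma+1$, by Example \ref{sharp}. These results suggest asking for which values of $v-\sigma$ the type stays bounded. Our last theorem finds the first value at which it does not.

\begin{main}\label{three}
Let $v\geq 6$.
\begin{itemize}
\item[\rm (i)] If $\sigma=v-3$, then $r\leq 4$, and this bound is attained.
\item[\rm (ii)] There are reduced complex curve singularities of embedding dimension $v$ with $\sigma=v-4$ and arbitrarily large type.
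\end{itemize}
\end{main}

\section{Preliminaries}

Let $Q$ be the total ring of fractions of $R$. A \emph{fractional ideal} is a finitely generated submodule of $Q$ containing a nonzerodivisor, and all colons are taken in $Q$. We use canonical duality \cite{HK} freely: $K:K=R$, and for fractional ideals $M'\subset M$,
$$K:(K:M)=M,\qquad \ell(M/M')=\ell\big((K:M')/(K:M)\big).$$
Also $r=\mu(K)$, and $Q/K\cong H^1_{\m}(K)$ is the injective hull of $k$.

By lying over, $\m\rb\cap R=\m$. Hence $1\notin\m K$, and
\begin{equation}\label{colon}
R:M=\m:M\qquad\text{whenever }R\subsetneq M\subset\rb .
\end{equation}
If $\m K\subset R$, then $\m K^j=\m$ for all $j$, so $\sigma=\infty$.

Suppose from now on that $\sigma$ is finite. Then $\m K\not\subset R$, and $R$ is not Gorenstein, so $v\geq 3$. We set
$$S:=R[K]\qquad\text{and}\qquad B:=\m:\m=R:\m=K:\m K .$$
Both are subrings of $\rb$ which are finite over $R$, and $\ell(B/R)=r$.

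Passing from $R$ to $R[T]_{\m R[T]}$, with $T$ an indeterminate, preserves our hypothesis on $K$. It also preserves lengths, numbers of generators, $e$ and $\sigma$. Two finitely generated modules which become isomorphic after this extension are already isomorphic \cite[Prop.~2.5.8]{EGA}. So in the proofs \emph{we assume that $k$ is infinite}.

We also recall two bounds for Hilbert functions. Let $A$ be a standard graded $k$-algebra, let $q\geq 1$, and write
$$\dim A_q=\binom{a_q}{q}+\cdots+\binom{a_s}{s},\qquad a_q>\cdots>a_s\geq s\geq 1 .$$
Macaulay's and Green's theorems \cite[Thms.~4.2.10, 4.2.12]{BH} state, respectively, that
$$\dim A_{q+1}\leq\sum_i\binom{a_i+1}{i+1}\qquad\text{and}\qquad \dim (A/hA)_q\leq\sum_i\binom{a_i-1}{i}$$
for a general linear form $h$.

\begin{lem}\label{green}
Let $G$ be a finitely generated graded module over a polynomial ring over $k$, generated in degree $0$. If $\dim G_q\leq 2q$ for some $q\geq 1$, then for a general linear form $h$ both $(G/hG)_q$ and $(G/hG)_{q+1}$ have dimension at most $1$.
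\end{lem}

\begin{proof}
Adding the generators one at a time, we filter $G$ with cyclic quotients $A^{(1)},\dots,A^{(p)}$ generated in degree $0$. By right exactness,
$$\dim (G/hG)_j\leq\sum_i\dim (A^{(i)}/hA^{(i)})_j .$$
Green's bound in degree $q$ equals $0$ if $\dim A^{(i)}_q\leq q$, and equals $1$ if $q<\dim A^{(i)}_q\leq 2q$. The second case occurs for at most one $i$. Macaulay's theorem, applied to $A^{(i)}/hA^{(i)}$, gives the same bounds in degree $q+1$.
\end{proof}

\section{Proof of Theorem \ref{one}}\label{proof}

Throughout this section we assume $v\leq 2\sigma<\infty$, and we set
$$q:=\sigma\geq 2,\qquad I:=R:K^q .$$
By (\ref{colon}) we have $IK^q=\m$. We begin by making a good choice of $K$.

\begin{lem}\label{shape}
After replacing $K$ by $\kappa^{-1}K$ for a suitable $\kappa\in K$, which preserves both the inclusions $R\subset K\subset\rb$ and the number $\ell(K/R)$, we have
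$$K/R\cong D\oplus k^{r-2},\qquad D:=R/(R:K).$$
The ring $D$ has principal maximal ideal and length $n=\ell(K/R)-r+2\geq 2$.
\end{lem}

\begin{proof}
Consider $G:=\bigoplus_{j\geq 0}IK^j/\m IK^j$ as a module over $\Sym_k(K/\m K)$. It is generated in degree $0$, and $\dim G_q=v\leq 2q$. Each of the finitely many maximal ideals of $S$ cuts out a proper subspace of $K/\m K$, because $1\in K$. So there is $\kappa\in K$ which is a unit of $S$ and whose class satisfies Lemma \ref{green}. Then $R\subset\kappa^{-1}K\subset S$ and $\ell(S/\kappa^{-1}K)=\ell(S/K)$.

Replace $K$ by $\kappa^{-1}K$, and accordingly $I$ by $\kappa^qI$. By Nakayama's lemma, the conclusion of Lemma \ref{green} now says that
$$\m/IK^{q-1}\qquad\text{and}\qquad \m K/\m$$
are cyclic. As $IK^{q-1}\subset R:K$, the ring $D$ is an Artinian principal ideal ring. So the faithful $D$-module $K/R$ is a direct sum of cyclic modules, one of which is $D$. The number of summands is $\mu(K/R)=r-1$. Finally, $\m(K/R)\cong\m K/\m$ is cyclic and nonzero. Hence $\ell(D)\geq 2$ and the other summands are copies of $k$.
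\end{proof}

Fix such a $K$. Let $u\in K$ generate the summand $D$, and set
$$L:=R+Ru .$$
Then $u\notin B$ and $K\subset L+B\subset LB$. Therefore, for any fractional ideal $M$ which is a $B$-module,
\begin{equation}\label{KL}
MK^j=ML^j\qquad\text{and}\qquad M:K^j=M:L^j .
\end{equation}
Let $j\geq 1$. By (\ref{colon}) and (\ref{KL}), $R:K^j=\m:L^j=R:L^j$, and this is a $B$-module. Taking duals,
\begin{equation}\label{powers}
K^{j+1}=K:(R:L^j)=KL^j,
\end{equation}
which is also a $B$-module. In particular $IB=I$, $IL^q=\m$ and $B\subset K^q$.

For a fractional ideal $M$ define
$$w(M):=\ell(ML/M).$$
The following properties are a local form of the base point free pencil trick.
\begin{itemize}
\item[(a)] Multiplication by $u$ gives $M/(M:L)\cong ML/M$. Hence
$$w(M:L)=w(M)-\ell\big(M/L(M:L)\big)\leq w(M).$$
\item[(b)] Multiplication by $u$ maps $ML/M$ onto $ML^2/ML$. Hence $w(ML)\leq w(M)$.
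\item[(c)] $w(K:M)=w(M)$, by (a), duality, and the equality $(K:M):L=K:ML$.
\end{itemize}

\begin{lem}\label{lengths}
The following hold.
\begin{itemize}
\item[\rm (i)] $w(IL^j)=n-1$ for $0\leq j\leq q$. In particular $\ell(\m/I)=q(n-1)$.
\item[\rm (ii)] $\ell(K^q/R)=q(n-1)+r$.
\item[\rm (iii)] $\mu(K^j)=r+j-1$ for $1\leq j\leq q+2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N:=R:K=R:L=\m:L$, so that $\ell(\m/N)=n-1$. By (a), $w(\m)=n-1$. Since $\m=IL^q\subset NL\subset\m$, also $w(N)=n-1$. By (a) and (b),
$$n-1=w(R:L)\geq\cdots\geq w(R:L^q)=w(I)\geq w(IL)\geq\cdots\geq w(IL^q)=n-1 .$$
So equality holds throughout, which proves (i). By (c) and (\ref{powers}) we also get
\begin{equation}\label{wK}
w(K)=w(R)=n,\qquad w(K^j)=n-1\quad\text{for }2\leq j\leq q+1 .
\end{equation}
Since $K^{j+1}=K^jL$ for $j\geq 1$, we have $\ell(K^q/R)=(n+r-2)+n+(q-2)(n-1)$. This is (ii).

For (iii), note that $K^2/K=(K:N)/K\cong\Hom_R(D,Q/K)\cong D$ is cyclic. By (b), so is $K^{j+1}/K^j$ for all $j\geq 1$. Thus $\mu(K^{j+1})\leq\mu(K^j)+1$. On the other hand, computing $\ell(K^{j+1}/\m K^j)$ in two ways gives
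$$\mu(K^{j+1})-\mu(K^j)=w(K^j)-w(\m K^j).$$
Now $\m K^j=\m L^j$, so $w(\m K^j)$ is nonincreasing in $j$, and $w(\m K)\leq w(\m)=n-1$. In view of (\ref{wK}), it remains to show that $w(\m K^2)<w(\m K)$.

The duals of $\m K$ and $\m K^2$ are $B$ and $B:L$. As $u\notin B$, the latter is a proper ideal of $B$. By lying over, it generates a proper ideal of $\rb$. Hence $L(B:L)\neq B$, and (a) gives $w(B:L)<w(B)$. We conclude by (c).
\end{proof}

Next we choose an element of $I$. Since $IS=\m S$, the ideal $I$ is a reduction of $\m$. Moreover $Iu^{q+1}\not\subset\m+\m^2S$. Indeed, $\m K=\m+Iu^{q+1}$, so otherwise $\m+\m^2S$ would be stable under $K$ and would equal $\m S$. Nakayama's lemma would then give $\m S=\m$, which is false. So an element $x\in I$ with general class in $I/\m I$ generates a reduction of $\m$ and satisfies
\begin{equation}\label{x}
xu^{q+1}\notin\m+\m^2S .
\end{equation}
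In particular $x$ is a nonzerodivisor, $\ell(R/xR)=e$ and $\m\subset x\rb$. Set
$$\n:=xL^q\ \subset\ \fa:=xK^q\ \subset\ \m,\qquad C:=\m/\fa .$$

\begin{lem}\label{C}
The following hold.
\begin{itemize}
\item[\rm (i)] The elements $x,xu,\dots,xu^q$ are independent in $\m/\m^2$, and $B\cap L^q\subset R+\m S$.
\item[\rm (ii)] $\fa/\n\cong k^{r-2}$.
\item[\rm (iii)] $\ell(C)=e-1-r-q(n-1)$, and $C=0$ if and only if $K^q\cong\m$.
\item[\rm (iv)] $\m=I+\n$, and the natural map $I/xB\to C$ is an isomorphism.
\item[\rm (v)] For $a\in I$, we have $aI\subset xK$ if and only if $a\in xB$. Consequently $C$ is isomorphic to its Matlis dual.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\beta=\sum_{i=0}^q c_iu^i$, with $c_i\in R$ not all in $\m$. Let $j$ be the largest index such that $c_j$ is a unit. Then
$$\beta xu^{q+1-j}\equiv c_jxu^{q+1}\not\equiv 0 \pmod{\m+\m^2S}.$$
So $x\beta\notin\m^2$. If $j\geq 1$, then $xu^{q+1-j}\in\m$, so also $\beta\notin B$. Both assertions follow.

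(ii) By (\ref{KL}), $\m\fa=\m\n$. So $\fa/\n$ is a vector space of dimension $\mu(\fa)-\mu(\n)$. By Lemma \ref{lengths}(iii) and item (i), this is $(r+q-1)-(q+1)$.

(iii) We have $\ell(C)=\ell(\m/xR)-\ell(K^q/R)$, so the formula follows from Lemma \ref{lengths}(ii). If $C=0$, then $K^q\cong\m$. Conversely, suppose $\m=aK^q$ with $a\in Q$. Then $a\in\m$ and $\m S=aS$, so $aR$ is a reduction of $\m$. Hence $\ell(K^q/R)=\ell(\m/aR)=e-1$, and $C=0$.

(iv) By (b) and Lemma \ref{lengths}(i), multiplication by $u$ gives isomorphisms
$$IL/I\cong IL^2/IL\cong\cdots\cong IL^{q+1}/IL^q=\m K/\m .$$
The last module is cyclic, and by (\ref{x}) it is generated by $xu^{q+1}$. So $IL^j=IL^{j-1}+Rxu^j$ for $1\leq j\leq q+1$, whence
\begin{equation}\label{sum}
\m=I+xL^q\qquad\text{and}\qquad \m K=I+xL^{q+1}.
\end{equation}
As $xB\subset I\cap\fa$, we obtain a surjection $I/xB\to C$. Its source has length $\ell(\m/xB)-\ell(\m/I)=e-1-r-q(n-1)$. By (iii) it is bijective.

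(v) If $a\in xB$, then $aI\subset xI\subset xK$. Conversely, suppose $aI\subset xK$. Since $a\in I$, we also have $aL^{q+1}\subset K$. So $a\m K\subset xK$ by (\ref{sum}), that is, $a/x\in K:\m K=B$. Therefore $(a,b)\mapsto ab/x$ induces a nondegenerate pairing on $I/xB\cong C$ with values in $Q/K$. It is perfect because $C$ and its Matlis dual have the same length.
\end{proof}

The last lemma controls the type when $K^q\not\cong\m$. Note that $C$ is the maximal ideal of $R/\fa$, so multiplication defines a map $\Sym^2_RC\to C$.

\begin{lem}\label{key}
Assume $C\neq 0$ and $\fa\subset\n+\m^2$. Then
$$r-2<\ell\big(\ker(\Sym^2_RC\to C)\big).$$
\end{lem}

\begin{proof}
Set $X:=B\cap x^{-1}I^2$. It is an ideal of $B$, and $I\subset X\subset\m\rb$. Under the identification $C=I/xB$, the multiplication map factors as
$$\Sym^2_RC\longrightarrow I^2/xI\longrightarrow I/xB .$$
The first map is onto, and the second has kernel $xX/xI$. So it suffices to prove that $r-2<\ell(X/I)$.

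By Lemma \ref{C}(iv), we have $\fa\subset\n+\m^2=\n+I^2$ and $I\cap\fa=xB$. Hence
\begin{equation}\label{aX}
\fa=\n+(I^2\cap\fa)=\n+xX .
\end{equation}
So multiplication by $x$ maps $X/I$ onto $\fa/\n\cong k^{r-2}$. We must show that this map is not injective.

First, $X\not\subset K$. Indeed, let $a\in I$ represent a nonzero element of the socle of $C$. Then $aI\subset xB\cap I^2=xX$, whereas $aI\not\subset xK$ by Lemma \ref{C}(v).

Second, $B$ is local. By (\ref{aX}), $B\subset K^q=L^q+X$. So Lemma \ref{C}(i) gives
$$B=(B\cap L^q)+X\subset R+\m\rb .$$
Thus $B=R+\fr$, where $\fr:=B\cap\m\rb$. By lying over, $\fr$ is contained in every maximal ideal of $B$, so it is the only one.

Now $B/\m$ has finite length, so $\fr^jX\subset\m\subset K$ for large $j$. Take the largest $j\geq 0$ with $\fr^jX\not\subset K$, and pick $\xi\in\fr^jX\setminus K$. Then $\xi\fr\subset K$. The proper ideal $B:L$ is contained in $\fr$, so
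$$\xi\in K:(B:L)=\m K^2=\m L^2\subset L^q .$$
Hence $x\xi\in\n$. But $\xi\notin I$, since $\xi\notin K$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Since $q=v-2$ and $v\geq 4$, we have $v\leq 2q$, so the lemmas above apply.

If $K^q\cong\m$, then $v=\mu(K^q)=r+q-1$ by Lemma \ref{lengths}(iii), so $r=3$.

If $K^q\not\cong\m$, then $C\neq 0$ by Lemma \ref{C}(iii), so $\fa+\m^2\neq\m$. By Lemma \ref{C}(i), $\n+\m^2$ has colength $1$ in $\m$. Hence $\fa\subset\n+\m^2$ and $C$ is cyclic. Then $\Sym^2_RC\cong C$, and the multiplication map has image $\m C$. So its kernel has length $1$, and Lemma \ref{key} gives $r\leq 2$. As $R$ is not Gorenstein, $r=2$.

Finally, let $R\subset k[[t]]$ be a numerical semigroup ring, and let $K$ now denote its monomial canonical ideal. If $\m=aK^{v-2}$, then $a$ has order $e$. So the monomial ideals $\m$ and $t^eK^{v-2}$ have the same set of orders, and they are equal.
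\end{proof}

The next family shows that the case $K^\sigma\cong\m$ occurs with every type. For $q=2$ and $p=3$ it gives the semigroup $\langle 8,9,10,21\rangle$ of \cite[Ex.~4.6]{HM}.

\begin{exam}\label{family}
Let $p,q\geq 2$ and $e=2q+p+1$. Let $R$ be the ring of the semigroup
$$H=\{0\}\cup[e,e+q]\cup[2e,3e-3]\cup[3e,\infty).$$
Its minimal generators form the set $[e,e+q]\cup[2e+2q+1,3e-3]$, so $v=p+q-1$. The monomial canonical ideal $K$ has exponents
$$\{a\mid 3e-1-a\notin H\}=\{0,1\}\cup[e,2e-q-2]\cup[2e,3e-2]\cup[3e,\infty).$$
For $2\leq j\leq q+1$, the exponents of $K^j$ are
$$[0,j]\cup[e,2e-q-3+j]\cup[2e,\infty).$$
Hence $\m=t^eK^q$. Since $e+q+1\notin H$, we have $t^e\notin\tr(K^{q+1})$, so $\sigma=q$. The exponents of $K$ outside $\m K=t^eK^{q+1}$ are $\{0,1\}\cup[e+q+2,2e-q-2]$. Therefore $r=p=v-\sigma+1$.
\end{exam}

\section{Applications}

The lemmas of Section \ref{proof} use only the inequality $v\leq 2\sigma$. We now draw their consequences in that range.

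\begin{proof}[Proof of Theorem \ref{two}]
The inequality $n\geq 2$ and item (i) are Lemma \ref{shape}. Item (ii) is Lemma \ref{lengths}(iii), and the first sentence of (iii) is Lemma \ref{C}(iii). If $K^\sigma\cong\m$, then (ii) gives $v=r+\sigma-1$. Hence
$$e=(n-1)\sigma+r+1=(n-2)\sigma+v+2,$$
which proves the congruence.
\end{proof}

If $\sigma=v-1$, Lemma \ref{C}(i) gives $\n=\m$, so $K^{v-1}\cong\m$. Thus Theorem \ref{two} recovers the type and the congruence in Hoang--Matsuoka's Theorem. If $\sigma=v-2\geq 2$ and $r=3$, it gives $e\equiv 4\pmod{v-2}$.

There is also a homological consequence. An, Kumashiro and Samanta \cite{AKS} consider rings which embed in their canonical module with a cokernel having $k$ as a direct summand. In dimension one they prove that, over such a ring, a finitely generated module $M$ with $\Ext^i_R(M,R)=0$ for a single $i\geq 3$ has finite projective dimension.

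\begin{cor}
Assume $v\leq 2\sigma<\infty$ and $r\geq 3$. If $M$ is finitely generated and $\Ext^i_R(M,R)=0$ for some $i\geq 3$, then $M$ has finite projective dimension. In particular, every totally reflexive $R$-module is free.
\end{cor}

\begin{proof}
The vanishing of $\Ext$ and the finiteness of projective dimension are unaffected by passing to $R[T]_{\m R[T]}$. So we may apply Theorem \ref{two}(i) and the result just quoted.
\end{proof}

The following example shows that the range in Theorem \ref{two} cannot be enlarged.

\begin{exam}\label{sharp}
Let $q\geq 2$ and $e=2q+4$. Let $R$ be the ring of the semigroup
$$H=\langle e,e+1,\dots,e+2q\rangle=\{0\}\cup[e,2e-4]\cup[2e,\infty).$$
Then $K=R+Rt+Rt^2$ and $\m=t^eK^q$. Since $e+2q+1\notin H$, we have $\sigma=q$, in agreement with \cite[Prop.~4.3]{HM}. So $v=2\sigma+1$ and $K^\sigma\cong\m$. But $r=3<v-\sigma+1$, and $\mu(K^2)=5>r+1$.
\end{exam}

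\section{On the Boundedness of the Type}

For the construction below we need the canonical module of a cone over points. Let $Z\subset\mathbb{C}^d$ be a finite set. Let $V_j\subset\mathbb{C}^Z$ be the space of restrictions of polynomials of degree at most $j$, with $V_j=0$ for $j<0$. The homogeneous coordinate ring of $Z$ is
$$A=\bigoplus_jV_jx^j\subset\mathbb{C}^Z[x].$$
It is finite and free over $\mathbb{C}[x]$, and its integral closure is $\mathbb{C}^Z[x]$. Nonzero \emph{weights} $c_p$, for $p\in Z$, define a nondegenerate form $\langle f,g\rangle=\sum_pc_pf(p)g(p)$ on $\mathbb{C}^Z$. For any integer $m$, this form identifies the canonical module $\Hom_{\mathbb{C}[x]}(A,\mathbb{C}[x])$, up to a shift, with
\begin{equation}\label{points}
K=\bigoplus_jW_jx^j,\qquad W_j:=V_{m-j}^{\perp}.
\end{equation}
We apply this to a twisted anticanonical divisor, a device familiar from Gorenstein liaison \cite{KMMNP}, and to a connected sum in the spirit of \cite{AAM}.

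\begin{proof}[Proof of Theorem \ref{three}]
(i) Since $v\geq 6$, we have $v\leq 2\sigma$, and we use the notation of Section \ref{proof}. By Lemma \ref{C}(i), $R/\n$ has embedding dimension $2$.

Suppose $\fa$ contains an element $z\notin\n+\m^2$. Then $R/(\n+Rz)$ is a principal ideal ring, so $\fa/\n$ is generated by two elements. Lemma \ref{C}(ii) gives $r\leq 4$.

Suppose instead that $\fa\subset\n+\m^2$. By Cohen's structure theorem, $R/\fa=P/J$, where $(P,\fp)$ is a regular local ring of dimension $2$ and $J\subset\fp^2$. The module $C=\fp/J$ has two minimal generators, and it is self-dual by Lemma \ref{C}(v). So its socle, which is the socle of $P/J$, has dimension $2$. By the Hilbert--Burch theorem, $\mu(J)=3$. Since $\Sym^2_P\fp=\fp^2$, we have $\Sym^2_RC=\fp^2/\fp J$. So the kernel of the multiplication map is $J/\fp J$, which has length $3$. Lemma \ref{key} gives $r\leq 4$.

The bound is attained by Example \ref{family} with $p=4$ and $q=v-3$.

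\medskip

(ii) Fix $c\geq 1$ and set $q:=v-4\geq 2$. We glue two finite sets $Z'$ and $Z''$, and mark with primes the objects attached to them.

\smallskip

\emph{The set $Z'$.} By Rao's theorem \cite{R}, every graded module of finite length over the coordinate ring of $\mathbb{P}^3$ is, up to a shift, the module $\bigoplus_jH^1(\mathcal{I}_Y(j))$ of a smooth connected curve $Y\subset\mathbb{P}^3$. Choose $Y$ so that this module has dimension $c$ and lies in a single degree $\rho$. Then $\rho\geq 1$ and $Y$ is not planar.

Take $m\geq 2\rho+2$ such that $\mathcal{O}_Y(m)\otimes\omega_Y^{-1}$ is very ample of degree greater than $\rho\deg Y+1$. Let $Z'$ be a reduced divisor of this line bundle, and let $x$ be a linear form with no zero on $Z'$. We regard $Z'$ as a subset of $\{x\neq 0\}=\mathbb{C}^3$, and take one of its points as the origin $o$.

Under $\mathcal{O}_Y(m)\cong\omega_Y(Z')$, the section $x^m$ becomes a differential with a simple pole at each point of $Z'$. We take its residues as weights. Let $U_j\subset\mathbb{C}^{Z'}$ be the image of $H^0(\mathcal{O}_Y(j))$ under $s\mapsto s/x^j$. The residue sequence and Serre duality give an exact sequence
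$$H^0(\mathcal{O}_Y(j))\longrightarrow\mathbb{C}^{Z'}\longrightarrow H^1(\omega_Y(j-m))=H^0(\mathcal{O}_Y(m-j))^*,$$
so $U_j=U_{m-j}^{\perp}$. Moreover $V'_j\subset U_j$, with equality for $j\neq\rho$. Hence $V'_j\subset W'_j$, with equality unless $j\in\{\rho,m-\rho\}$, and $W'_\rho=U_\rho$. The degrees $\rho$ and $m-\rho$ are not consecutive, so $\m'K'\subset\m'$.

\smallskip

\emph{The set $Z''$.} Take $qm+3$ points of the affine line with coordinate $u$, one of them the origin $o$. Embed them in $\mathbb{C}^q$ by $(u,u^2,\dots,u^q)$. Choose weights proportional to $\prod_{p'\neq p}(p-p')^{-1}$, scaled so that $c''_o=-c'_o$. By Lagrange interpolation, $\sum_pc''_pf(p)=0$ whenever $\deg f\leq qm+1$. The space $V''_j$ is given by the polynomials in $u$ of degree at most $qj$. Counting dimensions, $W''_j$ is given by those of degree at most $qj+1$. In particular $W''_j=0$ for $j<0$, and $x(K'')^q\subset A''$.

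\smallskip

\emph{The gluing.} Keeping the weights, let
$$Z:=\big((Z'\setminus o)\times\{0\}\big)\cup\big(\{0\}\times(Z''\setminus o)\big)\subset\mathbb{C}^3\times\mathbb{C}^q .$$
For subspaces $E'\subset\mathbb{C}^{Z'}$ and $E''\subset\mathbb{C}^{Z''}$, let $E'\#E''$ be the space of restrictions to $Z$ of the pairs $(f',f'')\in E'\times E''$ with $f'(o)=f''(o)$. Clearly $V_j=V'_j\#V''_j$. We claim that
\begin{equation}\label{glue}
W_j=W'_j\#W''_j .
\end{equation}
The inclusion $\supset$ holds because the two contributions of $o$ cancel. If $j>m$, both sides equal $\mathbb{C}^Z$. So let $j\leq m$ and $f\in W_j$. Extend $f$ to a pair $(f',f'')$, choosing the common value at $o$ so that $\langle f',1\rangle=0$. Since $\langle f,1\rangle=0$, also $\langle f'',1\rangle=0$. A function in $V'_{m-j}$ which vanishes at $o$ extends by zero to an element of $V_{m-j}$, so it is orthogonal to $f'$. Hence $f'\in W'_j$, and likewise $f''\in W''_j$. This proves (\ref{glue}).

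In particular $A\subset K\subset\mathbb{C}^Z[x]$. Let $R$ be the localization of $A$ at its homogeneous maximal ideal. It is reduced, and we may compute its invariants in $A$.

\smallskip

\emph{The invariants.} Let $z_1,z_2,z_3$ be the coordinates of $\mathbb{C}^3$. The maximal ideal of $A$ is generated by
$$z_1x,\quad z_2x,\quad z_3x,\quad x,\quad ux,\quad\dots,\quad u^qx .$$
These are linearly independent, because $Z'\setminus o$ has more than $\deg Y$ points and $Z''\setminus o$ has more than $q$. So the embedding dimension is $q+4$.

By (\ref{glue}) and the inclusions $\m'K'\subset\m'$ and $x(K'')^q\subset A''$, the elements $x$ and $z_ix$ lie in $A:K^q$. Since $1,u\in W_0$, the trace of $K^q$ contains all the generators above. So $\sigma\geq q$.

On the other hand, $A:K^{q+1}$ is a proper homogeneous ideal. Let $ax$ be an element of degree $1$ in it. On $Z''\setminus o$, the function $a$ is given by a polynomial $a''$ of degree at most $q$. For each $j\leq q+1$, the product $a''u^j$ agrees at these $qm+2$ points with a polynomial of degree at most $q$. If $a''\neq 0$, this is impossible for $j=q+1-\deg a''$. Thus every element of degree $1$ of $\tr(K^{q+1})$ vanishes on $Z''\setminus o$. So $x\notin\tr(K^{q+1})$, and $\sigma=q$.

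Finally, restrict functions to $Z'\setminus o$. By (\ref{glue}), $W_\rho$ has the same image as $U_\rho$, while the image of $V_1W_{\rho-1}$ is contained in that of $V'_\rho$. Since $Z'\setminus o$ has more than $\rho\deg Y$ points, restriction to it is injective on $H^0(\mathcal{O}_Y(\rho))$. Therefore
$$r\geq\dim\,(W_\rho/V_1W_{\rho-1})\geq h^1(\mathcal{I}_Y(\rho))=c .$$
As $c$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
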